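\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\PP{\mathbb{P}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\db{\bar\partial}
\def\wt{\widetilde}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\Ad{\operatorname{Ad}}

\theoremstyle{plain}
\newtheorem{teo}{\bf Theorem}[section]
\newtheorem{cor}[teo]{\bf Corollary}
\newtheorem{prop}[teo]{\bf Proposition}
\newtheorem{lema}[teo]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{\bf Definition}

\title[LCK solvmanifolds and Oeljeklaus--Toma manifolds]{Locally conformally K\"ahler solvmanifolds and rigidity of Oeljeklaus--Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
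\subjclass[2020]{53C55, 32J18, 22E25, 22E40}
\keywords{Locally conformally K\"ahler structure, Vaisman structure, solvmanifold, Oeljeklaus--Toma manifold}

\begin{document}

\begin{abstract}
We study locally conformally K\"ahler (LCK) structures on solvmanifolds, assuming no invariance of the metric or of the complex structure. We prove that a $2$-step solvmanifold with a strict LCK structure either admits a Vaisman metric and is finitely covered by a Kodaira--Thurston manifold, or is finitely covered, as a complex manifold, by an Oeljeklaus--Toma manifold with one complex place. We deduce that a compact LCK manifold with the homotopy type of an Oeljeklaus--Toma manifold is biholomorphic to one. For solvmanifolds of any step, we show that the first alternative occurs precisely when the LCK structure is exact.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J,g)$ be a compact connected Hermitian manifold of complex dimension $n\geq 2$, with fundamental form $\omega$. It is \emph{locally conformally K\"ahler} (LCK) when
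\[ d\omega=\theta\wedge\omega \]
for a closed $1$-form $\theta$, the \emph{Lee form}. The structure is \emph{strict} if $\theta$ is not exact, and then $(M,J)$ has no K\"ahler metric \cite{V}. Two special kinds of strict LCK structures will be relevant for us.

\begin{defi}
A strict LCK structure is \emph{Vaisman} if $\theta$ is parallel, and it is \emph{exact} if $\omega=d\eta-\theta\wedge\eta$ for some $1$-form $\eta$.
\end{defi}

Many examples live on \emph{solvmanifolds}, the quotients $\Gamma\backslash G$ of a simply connected solvable Lie group by a lattice. The \emph{Kodaira--Thurston manifolds}, where $G=\R\times H_{2n-1}$ and $H_{2n-1}$ is the Heisenberg group, are Vaisman. The Oeljeklaus--Toma (OT) manifolds of number fields with one complex place are LCK \cite{OT} and have no Vaisman metric \cite{K}. Both families consist of \emph{$2$-step} solvmanifolds, meaning that $[G,G]$ is abelian. The basic problem is to decide which solvmanifolds carry LCK structures, and to identify the resulting complex manifolds (see the survey \cite{AO3}). The answer is known for K\"ahler structures \cite{H,BC} and for complex surfaces \cite{H}.

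In higher dimensions, the known results make one of two assumptions. The first is that $J$ is left invariant. Under this assumption, it was shown in \cite{S} that a strict LCK nilmanifold is a Kodaira--Thurston manifold, as conjectured in \cite{U}. The invariant Vaisman structures on solvmanifolds were described in \cite{AO1}, and almost abelian groups were treated in \cite{AO2}. In \cite{Ka} it is proved that if $\R^m\ltimes\R^d$, with $m\leq2$, has a lattice and an invariant non-Vaisman LCK structure, then it is the group of an OT manifold. The second assumption is that the metric is Vaisman, or has a potential. Here nilmanifolds were settled in \cite{Baz}, and the general result is the following.

\begin{teo}[\cite{Go}]\label{gomes}
A compact aspherical Vaisman manifold with poly-$\Z$ fundamental group has a finite cover diffeomorphic to a Kodaira--Thurston manifold.
\end{teo}

In this article we make neither assumption. Our main result classifies the strict LCK structures on $2$-step solvmanifolds and, more generally, on compact aspherical manifolds with virtually metabelian fundamental group. Either $(M,J)$ admits a Vaisman metric and $M$ is finitely covered by a Kodaira--Thurston manifold, or a finite cover of $(M,J)$ is \emph{biholomorphic} to an OT manifold with one complex place (Theorem \ref{main}). It follows that OT manifolds are determined among LCK manifolds by their homotopy type, up to the signs involved in their construction (Corollary \ref{rigid}). For $n\geq3$, the rigidity known so far concerned small deformations \cite{APV}.

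The first half of the proof is valid for all solvmanifolds. It shows that a strict LCK structure is exact if and only if $(M,J)$ admits a Vaisman metric, if and only if $\pi_1(M)$ is virtually nilpotent (Theorem \ref{exact}). We do not classify the non-exact structures on solvmanifolds of step at least $3$, such as the Inoue surfaces $S^\pm$.

Since $J$ is arbitrary and $M$ is not K\"ahler, neither averaging nor the Albanese map is available, and the main difficulty is to produce holomorphic objects at all. We obtain them from the index theorem, as holomorphic forms with coefficients in unitary representations of $\pi_1(M)$, usually of infinite dimension. They define a transversely K\"ahler foliation, and the rest of the proof is a study of this foliation. Besides classical results, we use two recent preprints, through Theorems \ref{gomes} and \ref{psef}.

The plan is the following. In \S\ref{prelim} we fix the notation. In \S\ref{fol} we construct the foliation, and in \S\ref{vais} we deal with the Vaisman case. In \S\ref{pluri} we use the holonomy of the foliation to construct positive pluriharmonic functions. In \S\ref{class} we prove the main theorem, and in \S\ref{appl} we give some applications.

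\section{Preliminaries}\label{prelim}

From now on $M$ is a compact strict LCK manifold, $\Gamma=\pi_1(M)$, and $dd^c=i\partial\db$. On the universal cover $\wt M$ we write $\theta=-d\rho_0$. Then $\Omega=e^{\rho_0}\omega$ is K\"ahler, and $\rho_0\circ\gamma=\rho_0+\chi(\gamma)$ for a non-zero homomorphism $\chi:\Gamma\to\R$.

A form $\alpha$ on $\wt M$ has \emph{character} $\sigma:\Gamma\to\C^*$ if $\gamma^*\alpha=\sigma(\gamma)\alpha$ for all $\gamma$, and it has \emph{weight} $\lambda:\Gamma\to\R$ if it has character $e^\lambda$. Thus $\Omega$ has weight $\chi$, and the LCK structure is exact if and only if $\Omega$ has a primitive of weight $\chi$. Forms of weight $0$ are forms on $M$.

\begin{teo}[\cite{PSY}]\label{psef}
The weight bundle of a compact LCK manifold is pseudoeffective, that is, there is $u\in L^1(M)$ such that $\rho_0+u$ is plurisubharmonic (psh).
\end{teo}

We note that $M$ is not Moishezon. Otherwise the $dd^c$-lemma would allow us to take $\rho_0$ pluriharmonic, and $\int_M dd^c(e^{(1-n)\rho_0})\wedge\Omega^{n-1}=0$ would give $\theta=0$. This is Vaisman's argument \cite{V}. We also recall that, on a compact complex manifold, Stokes' formula $\int d\eta=0$ holds when $\eta$ is smooth off a divisor and both $\eta$ and $d\eta$ are bounded.

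\subsection{Oeljeklaus--Toma manifolds}
Let $K$ be a number field with $s\geq1$ real embeddings and $t\geq 1$ pairs of complex ones. Let $U\subset\cO_K^*$ be a group of totally positive units which the logarithms of the real embeddings map isomorphically onto a lattice of $\R^s$. Choosing one embedding in each pair, $U\ltimes\cO_K$ acts affinely on $\HH^s\times\C^t$, where $\HH$ is the upper half-plane. The quotient $X(K,U)$ is an OT manifold of type $(s,t)$.

\begin{teo}[\cite{OT,Du,DV}; see also {\cite[Appendix]{Ka}}]\label{t1}
If the $t$ complex embeddings have the same modulus on $U$, then $X(K,U)$ has an LCK metric. If $X(K,U)$ has an LCK metric, then $t=1$.
\end{teo}

\subsection{Unitary sections}
Let $E$ be a holomorphic vector bundle on $M$ and $t\in\R$. A \emph{unitary section of $E$ with exponent $t$} is a non-zero holomorphic section $F$ of $E\otimes\cH$ over $\wt M$, where $\cH$ is a separable Hilbert space, such that
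\[ \gamma^*F=e^{t\chi(\gamma)/2}\pi(\gamma)F \]
for a unitary representation $\pi$ of $\Gamma$ on $\cH$. Exponents add under tensor products, and we may take direct sums of sections with the same bundle and exponent. The \emph{coefficients} of $F$ are the sections $\langle F,v\rangle$ of $E$, for $v\in\cH$. They generate a coherent subsheaf of $E$, which descends to $M$.

If $E$ is a line bundle, we obtain in this way an ideal sheaf. On a log resolution $M'\to M$ of this ideal, $F$ is locally a monomial times a nowhere vanishing $\cH$-valued holomorphic function. Hence $[F]:\wt M'\to\PP(\cH)$ is holomorphic, and the pull-back of the Fubini--Study form is a smooth semipositive curvature form of a line bundle on $M'$. The \emph{rank} of $F$ is the generic rank of $[F]$.

\begin{lema}\label{limit}
Let $s_j$ be smooth sections of $E\otimes\cH_j$ over $\wt M$, which are bounded and do not tend to $0$ in $L^2_{\rm loc}$. Assume that $\db s_j\to0$ and $\gamma^*s_j-e^{t\chi(\gamma)/2}T_{j,\gamma}s_j\to 0$ in $L^2_{\rm loc}$, for each $\gamma$ and some unitary operators $T_{j,\gamma}$. Then a subsequence of $\langle s_j(x),s_j(x')\rangle$ converges to $\langle F(x),F(x')\rangle$, where $F$ is a unitary section with exponent $t$. In particular, the set of exponents of $E$ is closed.
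\end{lema}

\begin{proof}
Solving $\db$ on coordinate balls, we write $s_j$ locally as a holomorphic section plus a term that tends to $0$ in $L^2$. By Montel's theorem, a subsequence of the kernels $\langle s_j(x),s_j(x')\rangle$ converges to a non-zero positive semidefinite kernel, holomorphic in $x$ and antiholomorphic in $x'$. The diagonal action of $\gamma$ multiplies it by $e^{t\chi(\gamma)}$. Its reproducing kernel Hilbert space provides $F$ and $\pi$.
\end{proof}

\section{A foliation on LCK solvmanifolds}\label{fol}

In this section and the following ones, $M$ is aspherical and $\Gamma$ is virtually solvable. Then $\Gamma$ is virtually poly-$\Z$ (see \cite{BC}), so a finite cover of $M$ is homotopy equivalent to a solvmanifold \cite[Theorem 4.28]{R}.

We begin by constructing unitary sections. The use of almost flat bundles and of their flat limits comes from the theory of positive scalar curvature \cite{GL,HS}, and the passage to a determinant follows an idea of \cite{DPS}.

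\begin{prop}\label{sections}
There exist a holomorphic line bundle $L$ on $M$ and an interval $I$ such that $L$ has unitary sections of every exponent $t\in I$.
\end{prop}

\begin{proof}
Solvmanifolds are enlargeable \cite{GL}, so $M$ has finite covers with arbitrarily contracting maps of non-zero degree to $S^{2n}$. Pull back from $S^{2n}$ a bundle with non-zero top Chern class. The operator $\partial+\partial^*$, from even to odd $(p,0)$-forms, has different indices when twisted by this bundle and by the trivial bundle of the same rank. Taking direct images, we get Hermitian bundles with connection $(E_j,\nabla)$ on $M$, with non-zero index and with curvature bounded by $\epsilon_j\to0$.

Let $u$ be as in Theorem \ref{psef}. By \cite{D2} there are smooth functions $u_j\searrow u$ with $dd^c(\rho_0+u_j)\geq-\delta_j\omega$, where the functions $\delta_j\geq0$ are uniformly bounded and tend to $0$ almost everywhere. We may assume $u_j\leq0$. Fix $\tau>0$ with $e^{-n\tau u}\in L^1$; by Skoda's theorem, any small $\tau$ will do.

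Put $\varphi=\tau(\rho_0+u_j)$ and $D'=\nabla^{1,0}-\partial\varphi\wedge$. Let $D=D'+D'^*$ act on the $E_j$-valued $(p,0)$-forms of $\wt M$, where the adjoint is taken for $\Omega$ and $e^{-\varphi}$. We restrict $D$ to the forms $s=\sum_p s^{(p)}$ such that $s^{(p)}$ has degree $p$ and weight $(\tau+p-n+1)\chi/2$. The degree $p$ part of $Ds$ then has weight $(\tau+p-n)\chi/2$. Trivializing the weights by powers of $e^{\rho_0}$, the even and odd parts of $D$ become elliptic operators on $M$, with the same symbols as the two parts of $\partial+\partial^*$. Their indices are opposite and non-zero. Hence there is $s_j\neq0$ with $Ds_j=0$.

Since $\Omega$ is K\"ahler, the Bochner--Kodaira--Nakano identity on $(p,0)$-forms reads
\[ D^2s=(\nabla^{0,1})^*\nabla^{0,1}s+\tr_\Omega(dd^c\varphi\wedge s)+O(\epsilon_je^{-\rho_0})s, \]
where $\tr_\Omega$ is the contraction with $\Omega$. By our choice of weights, the form $\langle D^2s,s\rangle e^{-\varphi}\Omega^n$ has weight $0$, so we may integrate by parts on $M$. With respect to fixed metrics on $M$ and on the weight bundles, we obtain
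\[ \|\nabla^{0,1}s_j\|_{L^2}^2\leq C\int_M(\delta_j+\epsilon_j)e^{-\tau u}|s_j|^2\leq C\,\|(\delta_j+\epsilon_j)e^{-\tau u}\|_{L^n}\,\|s_j\|^2_{L^{2n/(n-1)}}. \]
The $L^n$ norm tends to $0$ by dominated convergence. By the inequalities of Sobolev, Kato and G\aa rding, the last factor is at most $C(\|\nabla^{0,1}s_j\|_{L^2}^2+\|s_j\|_{L^2}^2)$, with $C$ independent of $j$. Normalizing $\|s_j\|_{L^2}=1$, we get $\nabla^{0,1}s_j\to0$.

Trivialize $E_j$ over $\wt M$ by parallel transport along a smooth contraction. The connection forms tend to $0$ locally uniformly, so Lemma \ref{limit} applies to some component of $s_j$. Therefore, for each small $\tau$, the bundle of $p$-forms has a unitary section with exponent $\tau+p-n+1$, for some $p$. Since the sets of exponents are closed, one of them contains an interval. We fix the corresponding $p$.

Let $\mathcal S$ be the sheaf generated by the coefficients of all unitary $p$-forms, let $l$ be its rank, and put $L=(\bigwedge^l\mathcal S)^{**}$. Choose unitary $p$-forms with $F_1\wedge\dots\wedge F_l\neq0$. Any unitary $p$-form can replace one of the factors without making the product vanish. So finitely many translates of the closed set of exponents of $L$ cover an interval, and this set has interior points.
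\end{proof}

Let $m$ be the largest rank of a unitary section of a line bundle on $M$, and put $k=n-m$. Since $M$ is not Moishezon, the holomorphic Morse inequalities \cite{D1} give $k\geq1$. The fibres of a section of rank $m$ define a singular holomorphic foliation $\cF$ on $M$, of dimension $k$. We call a map \emph{basic} if it is constant along the leaves. Taking tensor products, we see that $[F]$ is basic for every unitary section $F$ of a line bundle. Taking direct sums, we see that $|F|/|F'|$ is basic whenever $F$ and $F'$ have the same bundle and exponent.

Consequently, if $F$ is a unitary section of $L$ with exponent $t\in I$, then in a local trivialization the leafwise form $\vartheta_t=d_\cF\log|F|^2$ depends only on $t$. Comparing sections of $L^2$, we find $\vartheta_t+\vartheta_{t'}=2\vartheta_{(t+t')/2}$. If $t_j\to t$, then by Lemma \ref{limit} a subsequence of $\vartheta_{t_j}$ converges to $\vartheta_t$ off an analytic set. Hence $\vartheta_t$ is an affine function of $t$.

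Choose unitary sections $F_0,\dots,F_{n+1}$ of $L$ with exponents $t_j$ such that the $n+1$ differences $t_j-t_0$ are linearly independent over $\Q$. After tensoring all of them with one section of rank $m$, we may assume that $F_0$ has rank $m$. Define $\rho$ and $b=(b_1,\dots,b_{n+1})$ by
\[ \log\frac{|F_j|^2}{|F_0|^2}=(t_j-t_0)\rho+b_j,\qquad b_1=0. \]
Then $\rho\circ\gamma=\rho+\chi(\gamma)$, and $b$ is $\Gamma$-invariant. Moreover, $b$ is basic because $\vartheta_t$ is affine. Each $F_j$ is locally the product of one of its coefficients and a basic map. Therefore $\rho$ is pluriharmonic along the leaves, and $\partial\rho|_\cF$ is meromorphic.

Let $M'\to M$ be a common log resolution of the $F_j$, and let $\beta$ be the semipositive form defined by $F_0$. Let $\Sigma\subset M'$ be a simple normal crossing divisor which contains the exceptional set, the zeros of the $F_j$, and the points where $\beta$ has rank less than $m$. We regard $M^\circ=M'\setminus\Sigma$ also as a subset of $M$, and we write $\wt M^\circ$ for its preimage in $\wt M$, which is connected. We will blow up $M'$ and enlarge $\Sigma$ whenever necessary. The next lemma controls the poles of $\rho$.

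\begin{lema}\label{poles}
Near each point of $M'$ there is a linear form $\ell$ such that $\rho+\ell(b)$ is smooth. As a consequence:
\begin{enumerate}
\item $\rho-\rho_0$ is bounded on any subset of $M^\circ$ on which $b$ is bounded;
\item $\rho-\rho_0$ has uniformly bounded oscillation on the connected subsets of $M^\circ$ on which $b$ is constant;
\item $d^c\rho\wedge\beta^m$ and $d\rho\wedge d^c\rho\wedge\beta^m$ are smooth on $M'$.
\end{enumerate}
\end{lema}

\begin{proof}
Modulo smooth functions, each of the $n+1$ functions $\log(|F_j|^2/|F_0|^2)$ is locally an integral combination of $\log|z_1|^2,\dots,\log|z_n|^2$. So a non-trivial integral combination of them is smooth. Its coefficient of $\rho$ is non-zero by the choice of the $t_j$, and this gives $\ell$.

By compactness, there are $\ell_1,\dots,\ell_N$ such that $\min_i|\rho-\rho_0+\ell_i(b)|\leq C$ on $M^\circ$. This implies (1) and (2). Item (3) holds because $db\wedge\beta^m=d^cb\wedge\beta^m=0$.
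\end{proof}

\begin{prop}\label{dichotomy}
If $\rho$ is not basic, then $k=1$. If $\rho$ is basic, then the LCK structure is not exact.
\end{prop}

\begin{proof}
Let $h\geq0$ be a compactly supported smooth function of $b$. If $k\geq 2$, Lemma \ref{poles} allows us to apply Stokes' formula to $h\,e^{(1-k)\rho}d^c\rho\wedge\beta^m\wedge\Omega^{k-1}$, and we obtain
\[ \int h\,e^{(1-k)\rho}\,d\rho\wedge d^c\rho\wedge\beta^m\wedge\Omega^{k-1}=0. \]
Since $h$ is arbitrary, $\rho$ is basic. Now, for any $k$, if $\rho$ is basic then $h\,e^{-k\rho}\beta^m$ is closed, and $\int h\,e^{-k\rho}\beta^m\wedge\Omega^k>0$ for a suitable $h$. So $\Omega$ has no primitive of weight $\chi$.
\end{proof}

\section{Vaisman structures on solvmanifolds}\label{vais}

In the next three lemmas we assume that $\rho$ is not basic. Then $k=1$, and there is a meromorphic vector field $V$ tangent to $\cF$ with $\partial\rho(V)=1$. We may assume that $V$ is holomorphic on $M^\circ$. Its local flow $\phi_\zeta$ preserves $\beta$ and $b$, and $\rho\circ\phi_\zeta=\rho+2\re\zeta$.

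\begin{lema}\label{complete}
The flow extends to a holomorphic map $\phi:\wt M^\circ\times\C\to\wt M$, and
\begin{equation}\label{drift}
|\rho_0\circ\phi_\zeta-\rho_0-2\re\zeta|\leq C.
\end{equation}
\end{lema}

\begin{proof}
Let $R(x)$ be the supremum of the radii $r$ such that $\phi$ extends, as a map to $\wt M$, to a neighbourhood of $\{x\}\times\{|\zeta|\leq r\}$. It is a lower semicontinuous function on $M^\circ$. An extended orbit leaves $\wt M^\circ$ only for a discrete set of times, so \eqref{drift} holds for $|\zeta|<R(x)$ by Lemma \ref{poles}(2).

We show first that $-\log R$ is psh or identically $-\infty$, using the continuity principle (compare \cite{Iv}). Let $\delta:\overline\Delta\to\wt M^\circ$ be a small disc in a coordinate line, and let $h$ be a polynomial with $|e^h|<R\circ\delta$ on $\partial\Delta$. We must exclude that $s_0=\min_{\overline\Delta}|e^{-h}|R\circ\delta\leq1$.

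Suppose this happens, and consider the discs $\phi(\delta,se^h)$ with $|s|<s_0$, as $s$ tends to a point $s_1$ of modulus $s_0$. They converge near the boundary. Since $\Omega$ is exact on $\wt M$, their $\Omega$-areas are bounded, and by \eqref{drift} so are their $\omega$-areas. There are no rational curves in $M$, because $\wt M$ is K\"ahler and contractible. By Gromov compactness, a subsequence of the discs converges uniformly. The graph of the limit has a Stein neighbourhood in $\wt M^\circ\times\C\times\wt M$, so Hartogs' theorem extends $\phi$ to a neighbourhood of the disc $(\delta,s_1e^h)$. As $s_1$ is arbitrary, this contradicts the definition of $s_0$.

Next, $\int_D\beta^{n-1}=0$ for every component $D$ of $\Sigma$. Indeed, let $\Theta$ be a curvature form of $\cO(D)$. The integral of $(N\beta+\Theta)^n$ over the set where this form has at most one negative eigenvalue is $nN^{n-1}\int\beta^{n-1}\wedge\Theta+o(N^{n-1})$. It cannot be positive, by \cite{D1}, because $M$ is not Moishezon.

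Thus, if $D=\{z=0\}$ locally, the smooth non-negative form $i\,dz\wedge d\bar z\wedge\beta^{n-1}$ vanishes on $D$, and so it is $O(|z|^2)$. Let $l$ be the logarithm of the norm of a section defining $\Sigma$. It follows that $dl\wedge d^cl\wedge\beta^{n-1}$ is bounded. Hence there are cut-off functions $\eta_N=\eta(l/N)$, exhausting $M^\circ$, such that $dd^c\eta_N\wedge\beta^{n-1}\to0$ uniformly.

For $r>0$, let $v=\max(0,\log(r/R))$. This function is psh on $M^\circ$, and $v\leq C(1+|l|)$ because $V$ is meromorphic. Therefore
\[ 2\int\eta_N\,dv\wedge d^cv\wedge\beta^{n-1}\leq\int v^2\,dd^c\eta_N\wedge\beta^{n-1}\longrightarrow0. \]
So $R$ is basic. If $R(x)$ were finite, the identity $\phi_{\zeta+\zeta'}=\phi_{\zeta}\circ\phi_{\zeta'}$, with $\zeta'$ small, would extend $\phi$ beyond the radius $R(x)$. Hence $R=\infty$.
\end{proof}

\begin{lema}\label{center}
There is a central element of $\Gamma$ on which $\chi$ does not vanish. In particular, the LCK structure is exact.
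\end{lema}

\begin{proof}
Fix a Hermitian form $\omega'$ on $M'$, and write $\omega'^n=\Psi\,d\rho\wedge d^c\rho\wedge\beta^{n-1}$. Let $\rho'=\rho+\ell(b)$ be one of the local smooth functions of Lemma \ref{poles}. The form $\beta+d\rho'\wedge d^c\rho'$ is invariant under the flow, it is at most $C\omega'$, and its determinant with respect to $\omega'$ is $n/\Psi$. So it is at least $\omega'/(C\Psi)$. It follows that, on any compact subset $B$ of $M^\circ$,
\[ |D\phi_t|_\omega^2\leq C_B\,\Psi\circ\phi_t . \]
For all but countably many real $t$, the map $\phi_t$ sends almost every point of $M^\circ$ into $M^\circ$. It does so injectively, and it preserves $d\rho\wedge d^c\rho\wedge\beta^{n-1}$. Hence $\int_B|D\phi_t|_\omega^2\leq C'_B\int_{M'}\omega'^n$, independently of $t$.

Let $\gamma_1,\dots,\gamma_N$ generate $\Gamma$. Join the points $x$ of a small ball in $\wt M^\circ$ to the points $\gamma_ix$ by the paths of a compactly supported isotopy of $\wt M^\circ$. The mean $\omega$-length of the images of these paths under $\phi_t$ is bounded. So there are points $z_t=\phi_t(x_t)$ for which all the distances $d(z_t,\gamma_iz_t)$ are bounded. Choose $g_t\in\Gamma$ with $g_t^{-1}z_t$ in a fixed compact set. Then the elements $g_t^{-1}\gamma_ig_t$ lie in a finite set, while $\chi(g_t)=2t+O(1)$ by \eqref{drift}. Therefore some $g_tg_{t'}^{-1}$ is central and is not in $\ker\chi$.

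A central element acts trivially on group cohomology. Hence the cohomology of $\Gamma$, and so of $M$, with coefficients in the character $e^{\chi}$ vanishes.
\end{proof}

\begin{lema}\label{isvaisman}
The complex manifold $M$ admits a Vaisman metric.
\end{lema}

\begin{proof}
There is no non-constant entire curve in $\wt M$ on which $\rho_0$ is bounded. Indeed, by Lemma \ref{center}, $\Omega$ would have a bounded primitive along it. The area $A(r)$ of the disc of radius $r$ would then satisfy $A^2\leq CrA'$ for all $r$, which is impossible. By Brody's lemma, the holomorphic unit discs on which the oscillation of $\rho_0$ is at most a given constant have bounded derivative at $0$, with respect to $\omega$.

Applying this to the orbits and using \eqref{drift}, we see that $V$ is bounded. So it extends holomorphically to $M$, and \eqref{drift} holds on $\wt M$. Applying it to the images under $\phi_\zeta$ of coordinate discs, we see that the automorphisms $\phi_\zeta$ are uniformly Lipschitz. Hence the K\"ahler forms $e^{-2\re\zeta}\phi_\zeta^*\Omega$ are uniformly equivalent to $\Omega$, and locally bounded with all their derivatives. A limit of their averages over large discs is a K\"ahler form $\Omega'$ of weight $\chi$ with $\phi_\zeta^*\Omega'=e^{2\re\zeta}\Omega'$. By \cite{KO}, a compact LCK manifold with a holomorphic $\C$-action which lifts to non-trivial homotheties of the K\"ahler cover is conformally Vaisman.
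\end{proof}

We summarize these results in the following theorem.

\begin{teo}\label{exact}
Let $M$ be a compact aspherical manifold with virtually solvable fundamental group, for instance a solvmanifold. For any strict LCK structure $(J,\omega)$ on $M$, the following are equivalent:
\begin{enumerate}
\item the LCK structure is exact;
\item $(M,J)$ admits a Vaisman metric;
\item a finite cover of $M$ is diffeomorphic to a Kodaira--Thurston manifold;
\item $\pi_1(M)$ is virtually nilpotent.
\end{enumerate}
\end{teo}

\begin{proof}
Proposition \ref{dichotomy} and Lemma \ref{isvaisman} show that (1) implies (2). Theorem \ref{gomes} shows that (2) implies (3), which clearly implies (4). Finally, a virtually nilpotent group has no cohomology with coefficients in a non-trivial positive character, so (4) implies (1).
\end{proof}

\section{Pluriharmonic functions on $2$-step solvmanifolds}\label{pluri}

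We assume from now on that $\Gamma$ is virtually metabelian and not virtually nilpotent. Choose a torsion-free metabelian subgroup of finite index with the largest possible first Betti number, and let $\Lambda$ be its commutator subgroup. After passing to a finite cover, we may assume that
\begin{equation}\label{ext}
\Lambda\ \text{ and }\ Q=\Gamma/\Lambda\ \text{ are free abelian},\qquad H^1(Q,\R)=H^1(\Gamma,\R).
\end{equation}
This remains true when $Q$ is replaced by a subgroup of finite index. We write $\widehat M=\wt M/\Lambda$ and $\widehat M'=\wt M'/\Lambda$, and we apply \S\ref{fol} to $M$. By Lemma \ref{center} and Theorem \ref{exact}, $\rho$ is basic.

Our aim is to construct positive pluriharmonic functions on $\widehat M$ whose weights span a space containing $\chi$. For surfaces, functions of this kind characterize the Inoue surfaces \cite{Br}.

\subsection{The holonomy group}
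The following construction is a version for singular foliations of Molino's structural Lie algebra \cite{Mo}. We may assume that the values of $F_j$ span a dense subspace of its Hilbert space $\cH_j$. Let $\cH=\bigoplus_j\cH_j$, and let $\mathcal V\subset\PP(\cH)$ be the set where no component vanishes. The formulas for $\beta$, $\rho$ and $b$ make sense on $\mathcal V$. The map $[F_0:\dots:F_{n+1}]:\wt M^\circ\to\mathcal V$ is equivariant for the representation $\pi=\bigoplus_j e^{t_j\chi/2}\pi_j$. It is basic, because $\rho$, $b$ and the $[F_j]$ are, so it has constant rank $m$.

Consider the \'etale space of germs of $m$-dimensional complex submanifolds of $\mathcal V$ on which $\beta$ is positive definite. Let $Y$ be its connected component containing the germs of the image of $\wt M^\circ$. Thus $(Y,\beta)$ is a connected K\"ahler manifold, possibly incomplete, with an equivariant submersion $p:\wt M^\circ\to Y$ and an equivariant immersion $\iota:Y\to\mathcal V$.

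Let $H$ be the closure of the image of $\Gamma$ in the isometry group of $Y$. It is a Lie group which acts properly and preserves $b$. The formula $\rho\circ h=\rho+\chi(h)$ extends $\chi$ continuously to $H$.

\begin{lema}\label{modular}
The image of $p$ is dense, and $\log|\det\Ad_h|=-k\chi(h)$ for all $h\in H$.
\end{lema}

\begin{proof}
For a compactly supported form $v$ on $Y$, put $\bar v=\int_He^{k\chi(h)}h^*v\,dh$, where $dh$ is a right Haar measure. The form $e^{k\rho}\bar v$ is $H$-invariant, with compact support modulo $H$. So it is bounded with respect to $\beta$, and $b$ is bounded on its support. By Lemma \ref{poles}(1), $p^*\bar v\wedge\Omega^k$ is a form on $M^\circ$ which is bounded on $M'$.

By Stokes' formula, the functional $v\mapsto\int p^*\bar v\wedge\Omega^k$ on forms of top degree factors through $H^{2m}_c(Y)$. Hence it equals $c\int_Yv$, and clearly $c>0$. It vanishes on the forms supported outside the closure of the image of $p$, which proves the first claim. The second one follows from $\overline{h^*v}=e^{-k\chi(h)}|\det\Ad_h|^{-1}\bar v$.
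\end{proof}

Let $\overline\Lambda$ be the closure of $\Lambda$ in $H$. Suppose that $\gamma_i\in\Lambda$ converge to $h\in\overline\Lambda$. The operators $\pi(\gamma_i)$ are unitary, and after multiplying them by phases they converge on one vector lying over $\iota(Y)$. Then they converge on all the vectors over $\iota(Y)$ which are not orthogonal to that one, and hence strongly on each $\cH_j$. The same holds for their inverses. Thus $h$ is induced by a block diagonal unitary operator, which is unique up to a phase. These operators form an abelian Lie group $A$. It is an extension of $\overline\Lambda$ by a circle, and $Q$ acts on it by conjugation.

Let $\fa\subset\operatorname{Lie}(A)$ be the sum of the generalized eigenspaces of $Q$ whose characters $\sigma$ are not unitary. We call the homomorphisms $\log|\sigma|$ the \emph{roots}. The space $\fa$ embeds in $\operatorname{Lie}(H)$. Since $H/\overline\Lambda$ is abelian, Lemma \ref{modular} gives
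\begin{equation}\label{sumroots}
\sum_\lambda d_\lambda\,\lambda=-k\chi,
\end{equation}
where $\lambda$ runs over the roots and $d_\lambda$ is its multiplicity.

By Stone's theorem, there is a spectral measure $P$ on $\fa^*$ such that $\exp X=\int e^{i\xi(X)}dP(\xi)$ for $X\in\fa$. For $x$ in $\wt M'$ or in $Y$, we define a probability measure on $\fa^*$ by
\[ \nu_x(S)=|P(S)F_0(x)|^2/|F_0(x)|^2,\qquad\text{so that}\quad\nu_{\gamma x}=\gamma_*\nu_x. \]
For generic $x$, the support of $\nu_x$ is the spectrum of $\fa$ on $\cH_0$. This set is $Q$-invariant. It spans $\fa^*$, because $Y$ is immersed in $\PP(\cH_0)$.

The group $A$ acts holomorphically on the $\C^*$-bundle of non-zero vectors over $Y$, so the flows of its one-parameter subgroups extend locally to complex time. Hence these vectors are analytic, locally uniformly, and the local flow of $JX$ is given by the operators $e^{-t\xi(X)}$. We now apply the maximum principle on polydiscs whose distinguished boundary avoids $\Sigma$. It shows that $\int e^{\delta|\xi|}d\nu_x$ is bounded on any given compact subset of $\wt M'$, for some $\delta>0$. The same is true for the measures defined by the other $F_j$.

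\begin{lema}\label{real}
After replacing $Q$ by a subgroup of finite index, all its eigenvalues on $\fa$ are real and positive.
\end{lema}

\begin{proof}
Otherwise, there is an invariant plane $\mathfrak b\subset\fa$ on which $Q$ acts by similarities, and some element has ratio different from $1$ and irrational angle. In this proof we push all the measures forward to $\mathfrak b^*$. Fix a generic point $y_0\in Y$. The support of $\nu_{y_0}$ contains arbitrarily small and arbitrarily large points of every open sector.

Fix a compact set $B\subset\wt M'$ whose translates cover $\wt M'$. For each $x$ choose $\gamma$ with $x\in\gamma B$, and let $r(x)$ be the ratio of $\gamma$ on $\mathfrak b^*$. Divide $\mathfrak b^*$ into twelve open sectors $S_i$ of angle $\pi/6$. We claim that, for some $\delta>0$ and all $x$ and $i$,
\begin{equation}\label{scales}
\int e^{\delta|\xi|/r(x)}d\nu_x\leq C,\qquad \nu_x\big(\gamma S_i\cap\{|\xi|>\delta r(x)\}\big)\geq\tfrac12\,\nu_x(\gamma S_i).
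\end{equation}
It is enough to consider $\gamma=1$, and we have already proved the first inequality. For the second, we resolve near $B$ the ideal generated by the coefficients of $P(S_i)F_0$. This shows that the unit vectors proportional to the non-zero values of $P(S_i)F_0$ on $B$ lie in a compact subset of $P(S_i)\cH_0$. On such a set, $P(\{|\xi|\leq\delta\})$ tends to $0$ uniformly as $\delta\to0$. This proves the claim.

Fix a unit vector $X\in\mathfrak b$. Let $T\in(0,\infty]$ be the supremum of the $t$ such that $e^{-t\xi(X)}$, applied to a local holomorphic lift of $\iota$, is bounded near $y_0$. For $0\leq t<T$ this injective operator carries the germ $y_0$ to a germ $y_t$. These germs form a path in $Y$, and $\nu_{y_t}$ is proportional to $e^{-2t\xi(X)}\nu_{y_0}$.

Given any $r_0$, for $t$ close to $T$ there are points $x$ with $p(x)$ arbitrarily close to $y_t$ and $r(x)>r_0$. Indeed, otherwise Lemma \ref{modular} and the first inequality in \eqref{scales}, for all the $F_j$, would bound the exponential moments of order $\delta/r_0$ near $y_t$. If $T<\infty$ this contradicts the definition of $T$. If $T=\infty$ it is impossible because the mass of $\nu_{y_t}$ escapes to infinity.

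Let $S$ be any open sector of angle $\pi/6$ on which $\xi(X)\geq|\xi|/2$. We have $\nu_{y_0}(S\cap\{|\xi|<1\})\geq c>0$, with $c$ independent of $S$. For $R\geq2$ and all $t\in[0,T)$, it follows that
\[ \nu_{y_t}(S\cap\{|\xi|>R\})\leq c^{-1}\nu_{y_0}(\{|\xi|>R\})\,\nu_{y_t}(S). \]
Choose $R$ so that the right-hand side is at most $\frac14\nu_{y_t}(S)$. For fixed $t$ the masses $\nu_{y_t}(S)$ are bounded below. So the same inequality, with the constant $\frac13$, holds for $\nu_x$ when $p(x)$ is close to $y_t$. One of the sectors $\gamma S_i$ is such an $S$, and we contradict \eqref{scales} as soon as $r(x)>R/\delta$.
\end{proof}

\subsection{Moment maps and psh functions}
For $X\in\fa$, the function $\mu_X(x)=\int\xi(X)\,d\nu_x$ is smooth on $\widehat M'$ and basic. On $Y$ it is a Hamiltonian function for $X$. Hence there is a constant $c\neq0$ such that, for any basic function $\psi$,
\begin{equation}\label{moment}
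d\mu_X\wedge d^c\psi\wedge\beta^{m-1}=c\,(JX\cdot\psi)\,\beta^m .
\end{equation}
If $X$ is an eigenvector of $Q$ with root $\lambda$, then $\mu_X$ has weight $-\lambda$. All this remains true if $F_0$ is replaced by a section of rank $m$ which is obtained from it by tensor products and by spectral projections onto $Q$-invariant sets, and $\beta$ and $M'$ are changed accordingly.

\begin{lema}\label{positive}
Let $X_1,\dots,X_l\in\fa$ be eigenvectors of $Q$. After such a replacement, and after changing the signs of some $X_i$, we have $\mu_{X_i}>0$ everywhere on $\widehat M'$.
\end{lema}

\begin{proof}
The spectrum of $F_0$ spans $\fa^*$, so a finite sum of its points avoids all the hyperplanes $\xi(X_i)=0$. Thus, after changing signs, a tensor power of $F_0$ has a non-zero projection $F_+$ onto the set where all the $\xi(X_i)$ are positive. This set is $Q$-invariant by Lemma \ref{real}. On a log resolution of $F_+$, its moment functions are smooth and positive. Moment functions add under tensor products and $M'$ is compact, so $F_0\otimes F_+^{\otimes N}$ has the required property for large $N$.
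\end{proof}

Let $\mathcal C$ be the cone of psh functions $\psi\leq0$ on $\widehat M'$ which are basic and satisfy $JX\cdot\psi=\xi_\psi(X)$ over $M^\circ$, for some $\xi_\psi\in\fa^*$ and all $X\in\fa$. It is closed in $L^1_{\rm loc}$ and $Q$-invariant. Fix a ball $B$ over $M^\circ$. Then the condition $\int_B\psi=-1$ defines a compact convex base of $\mathcal C$.

\begin{lema}\label{ph}
If $0\neq\psi\in\mathcal C$ has weight $\lambda\neq0$, then $\lambda$ is a root and $\psi$ is pluriharmonic.
\end{lema}

\begin{proof}
Choose an eigenvector $X_\alpha$ for each root $\alpha$. We apply Lemma \ref{positive} to all the eigenvectors that appear in this proof, and we write $\mu_\alpha=\mu_{X_\alpha}$ and $\Xi=\beta^{m-1}\wedge\Omega^k$.

Suppose that $\xi_\psi=0$. The function $v=-\log(-\psi)$ satisfies $dd^cv\geq dv\wedge d^cv$. By \eqref{sumroots}, the function $g=\prod_\alpha\mu_\alpha^{-d_\alpha}$ has weight $-k\chi$, and \eqref{moment} gives
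\[ \int_{M'} g\,dd^cv\wedge\Xi=-\int_{M'} dg\wedge d^cv\wedge\Xi=0. \]
So $v$ is constant, contrary to $\lambda\neq0$. Hence $\xi_\psi\neq0$. Since $\xi_\psi(\gamma X)=e^{\lambda(\gamma)}\xi_\psi(X)$, we conclude that $\lambda$ is a root, and that $\xi_\psi(X_\alpha)=0$ for $\alpha\neq\lambda$.

If $d_\lambda\geq2$, there is an eigenvector $X'\in\ker\xi_\psi$ with root $\lambda$. We now take
\[ g=\mu_{X'}^{\,1-d_\lambda}\prod_{\alpha\neq\lambda}\mu_\alpha^{-d_\alpha}, \]
omitting the first factor if $d_\lambda=1$. This function has weight $-k\chi-\lambda$, and $dg\wedge d^c\psi\wedge\Xi=0$ by \eqref{moment}. Therefore $\int g\,dd^c\psi\wedge\Xi=0$, and $\psi$ is pluriharmonic over $M^\circ$. By the support theorem, near $\Sigma$ we have $\psi=\sum c_i\log|z_i|^2$ plus a pluriharmonic function, with $c_i\geq0$.

Suppose that some $c_i$ is positive. Then $h=-\mu_\lambda\psi$ is an unbounded continuous function $M'\to(0,\infty]$. Let $\eta$ be a smooth non-increasing function which equals $1$ on $(-\infty,N]$ and $0$ on $[N+1,\infty)$. The form $\eta(h)\,g\,d^c\psi\wedge\Xi$ is smooth on $M'$, so
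\[ \int\eta'(h)\,g\,dh\wedge d^c\psi\wedge\Xi=0. \]
On the other hand, by \eqref{moment}, on a fundamental domain we have
\[ -dh\wedge d^c\psi\wedge\beta^{m-1}=\big(c'\mu_\lambda|d\psi|^2_\beta+O(|\psi|)\big)\beta^m,\qquad c'>0. \]
Since $\beta$ is smooth on $M'$, near the poles $|d\psi|_\beta$ is at least a constant times $\max_{c_i>0}|z_i|^{-1}$, while $\psi$ grows only logarithmically. So for large $N$ the integrand above is non-negative and not identically zero, which is a contradiction.
\end{proof}

\begin{prop}\label{span}
There are positive pluriharmonic functions $y_1,\dots,y_r$ on $\widehat M$, with linearly independent weights $\lambda_1,\dots,\lambda_r$, such that $\chi$ is a linear combination of the $\lambda_j$.
\end{prop}

\begin{proof}
Call a root \emph{good} if it is the weight of a positive pluriharmonic function. Let $\lambda$ be a root, let $\gamma\in Q$, and let $1<s<e^{\lambda(\gamma)}$. We will find a good root $\lambda'$ with $e^{\lambda'(\gamma)}\geq s$. It follows by approximation that a vector of $Q\otimes\R$ annihilated by the good roots is annihilated by all the roots. Then \eqref{sumroots} gives the result.

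Let $X$ be an eigenvector with root $\lambda$. Decompose $\cH_0$ as a direct integral over $\fa^*$. For almost every $\xi$, the component $F_\xi$ of $F_0$ is holomorphic, $|F_\xi|/|F_0|$ is basic and $\Lambda$-invariant, and $\fa$ acts on the values of $F_\xi$ by the character $i\xi$. Fix a compact subset of $\widehat M'$. By the mean value inequality, the supremum of $|F_\xi|^2/|F_0|^2$ on its translate by $\gamma^j$ has an integral in $\xi$ which is finite and independent of $j$. By the Borel--Cantelli lemma, we can choose $\xi$ with $\xi(X)\neq0$ and $F_\xi\not\equiv0$, such that $v=\log(|F_\xi|^2/|F_0|^2)$ satisfies
\[ v\circ\gamma^j\leq C+2\log(j+1)\qquad(j\geq0) \]
on each compact set, with $C$ depending on the set. Moreover, $dd^cv\geq-\beta$, and $JX'\cdot v=2\mu_{X'}-2\xi(X')$ for all $X'\in\fa$.

Put $v_N=\sum_{j=0}^Ns^{-j}\,v\circ\gamma^j$. These functions are locally uniformly bounded above, they satisfy $dd^cv_N\geq-C\beta$, and locally
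\[ JX'\cdot v_N=-2\,\xi\Big(\sum_{j=0}^Ns^{-j}\gamma^jX'\Big)+O(1). \]
Taking $X'=X$, we see that $\|v_N\|_{L^1(B)}\to\infty$. So a subsequence of $v_N/\|v_N\|_{L^1(B)}$ converges to a non-zero element $\psi$ of $\mathcal C$. Since $v_N\circ\gamma=s(v_N-v)+s^{-N}v\circ\gamma^{N+1}$, we have $\psi\circ\gamma\leq s\psi$.

This inequality defines a non-zero closed convex $Q$-invariant subcone of $\mathcal C$. We apply the Schauder--Tychonoff theorem to its base, successively for each generator of the abelian group $Q$, and we find a common eigenvector. Its weight $\lambda'$ satisfies $e^{\lambda'(\gamma)}\geq s$, and it is a good root by Lemma \ref{ph}.
\end{proof}

\section{Classification of LCK $2$-step solvmanifolds}\label{class}

From the previous section we keep only \eqref{ext} and Proposition \ref{span}. Write $y_j=\im w_j$, with $w_j$ holomorphic on $\wt M$. Then $w_j\circ\gamma=e^{\lambda_j(\gamma)}w_j+x_j(\gamma)$ with $x_j(\gamma)\in\R$, so that $w:\wt M\to\HH^r$ is equivariant.

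The restriction of $x_j$ to $\Lambda$ is non-zero. Otherwise $\Gamma$ would fix a point $x_0\in\R$, and $\arg(w_j-x_0)$ would be a non-constant pluriharmonic function on $M$. The $x_j$ are eigenvectors of $Q$ in $\Lambda_\R^*$ with different characters. Hence $x=(x_1,\dots,x_r):\Lambda_\R\to\R^r$ is surjective. We denote its kernel by $W$.

We will compare $M$ with a torus bundle. Since $Q$ has no higher cohomology with coefficients in spaces of smooth vector-valued functions on $Q_\R$, there is an action of $\Gamma$ on $\wt N=Q_\R\times\Lambda_\R$ of the form
\[ (\tau,v)\mapsto(\tau+\gamma,\ \gamma v+c_\gamma(\tau)), \]
in which $\Lambda$ acts by translations. For the same reason, there is an equivariant map $q:\wt N\to\HH^r$ with $\im q_j=e^{\lambda_j(\tau)}$, such that $\re q-x(v)$ depends only on $\tau$. This map is a bundle with contractible fibres. So $w=q\circ f$ for a smooth equivariant map $f:\wt M\to\wt N$. The induced map $M\to N=\wt N/\Gamma$ is a homotopy equivalence, and therefore it has degree $\pm1$. In particular, $w$ is surjective.

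From now on we put $k=n-r$, and we write
\[ \beta_j=-dd^c\log y_j,\qquad T=\beta_1\wedge\dots\wedge\beta_r,\qquad dw=dw_1\wedge\dots\wedge dw_r. \]
Let $y^e=\prod y_j^{e_j}$ be the monomial of weight $-k\chi$. Then $\int y^e\,T\wedge\Omega^k>0$. If some $e_j\neq1$, integration in $y_j$ gives a primitive of $y^eT$ of the same weight, which is impossible. Hence
\begin{equation}\label{lee}
k\chi=-(\lambda_1+\dots+\lambda_r).
\end{equation}
In particular $k\geq1$, and $\Phi=(y_1\cdots y_r)^{-1/k}$ has weight $\chi$. After a conformal change we may assume that $\omega=\Omega/\Phi$.

\subsection{The weights along the fibres}
We use the notation $\alpha^{[j]}=\alpha^j/j!$. Let $\sigma$ be a character of $Q$ such that
\[ \chi-2\log|\sigma|=c_1\lambda_1+\dots+c_r\lambda_r \]
for some real numbers $c_j$. Put $\varphi=\sum c_j\log y_j$ and $h=e^\varphi/\Phi$. For a $(0,1)$-form $a$ with character $\sigma$, we define its energy along the fibres of $w$ by
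\[ \mathcal E(a)=\inf\int_M h\,i\bar a'\wedge a'\wedge T\wedge\omega^{[k-1]}, \]
where $a'=a+\db u$ and $u$ runs over the smooth functions with character $\sigma$. The next result is an adiabatic limit of Siu's $\partial\db$-Bochner formula \cite{Si}.

\begin{prop}\label{siu}
If $\db a=0$ and $\mathcal E(a)>0$, then $c_j\geq0$ for all $j$. If moreover $k=1$ and all the $c_j$ vanish, then there is a non-zero holomorphic $n$-form with character $e^{-\chi}\bar\sigma$.
\end{prop}

\begin{proof}
Fix positive numbers $p_j$ with product $1$, and put $\kappa=\sum p_j\beta_j$, so that $\kappa^{[r]}=T$. Consider the Hermitian form $g=\omega+\epsilon^{-1}\kappa$ on $M$. We have
\[ \epsilon^rh\,i\bar a\wedge a\wedge g^{[n-1]}=\sum_{j=0}^r\epsilon^je_j,\qquad e_j=h\,i\bar a\wedge a\wedge\kappa^{[r-j]}\wedge\omega^{[k-1+j]}\geq0. \]
Replace $a$ by the $\db$-harmonic form $a_\epsilon$ in its class, which minimizes the integral of this expression. As $\epsilon\to0$ the minimum tends to $\mathcal E(a)$, and $\int e_0\geq\mathcal E(a)$. Hence
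\[ \int e_0\to\mathcal E(a),\qquad R_\epsilon:=\sum_{j\geq1}\epsilon^j\int e_j\to0. \]

Let $\Theta=\partial a+\partial\varphi\wedge a$. The Euler--Lagrange equation is $\partial(h\,a\wedge g^{[n-1]})=0$. Since $\kappa$ and $\Omega$ are closed and $\partial\Phi\wedge T=0$, it can be written as
\[ \Theta\wedge g^{[n-1]}=-\sum_{j\geq1}(k+j)\,\epsilon^{j-r}\,a\wedge\partial\log\Phi\wedge\kappa^{[r-j]}\wedge\omega^{[k-1+j]}. \]
Now $i\partial\log\Phi\wedge\db\log\Phi\leq C\kappa$ and $\kappa^{r-j+1}\wedge\omega^{k-1+j}\leq C\epsilon^{r-j+1}g^n$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{trace}
\epsilon^{r-1}\int h\,|\tr_g\Theta|^2g^{[n]}\leq CR_\epsilon.
\end{equation}

Since $\db a=0$, we have the pointwise identities
\begin{gather*}
dd^c(e^\varphi\,i\bar a\wedge a)=e^\varphi\big(dd^c\varphi\wedge i\bar a\wedge a-\Theta\wedge\overline\Theta\big),\\
-\Theta\wedge\overline\Theta\wedge g^{[n-2]}=\big(|\Theta|_g^2-|\tr_g\Theta|^2\big)g^{[n]}.
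\end{gather*}
We multiply the first one by
\[ \epsilon^{r-1}\Phi^{-1}g^{[n-2]}=\sum_l\epsilon^{r-1-l}\,\Phi^{l+1-n}\kappa^{[l]}\wedge\Omega^{[n-2-l]} \]
and integrate by parts on $M$. The term $l=r$ of this sum is closed. The term $l=r-1$ is $dd^c$-closed, because $\Phi^{-k}=y_1\cdots y_r$ is linear in each $y_j$. Since $0\leq dd^c\Phi\leq C\Phi\kappa$, the remaining terms contribute $O(R_\epsilon)$. The term containing $dd^c\varphi=-\sum c_j\beta_j$ contributes $-(\sum c_j/p_j)\int e_0+O(R_\epsilon)$. Together with \eqref{trace}, this gives
\begin{equation}\label{limitsiu}
\Big(\sum_j\frac{c_j}{p_j}\Big)\mathcal E(a)=\lim_{\epsilon\to0}\ \epsilon^{r-1}\int h\,|\Theta|^2_g\,g^{[n]}\geq0.
\end{equation}
As the $p_j$ are arbitrary, each $c_j$ is non-negative.

Suppose now that $k=1$ and $\varphi=0$. Then $\int e_0$ is, up to a constant, the square of the $L^2$ norm of the $(n,0)$-form $dw\wedge\bar a_\epsilon$. These forms are a minimizing family in an affine subspace of a Hilbert space, so they converge to some $\Psi\neq0$. Let $\eta$ be a $(0,n-1)$-form supported in a chart. We have $|dw\wedge\eta|_g^2\,g^{[n]}=O(\epsilon^{r-1})$. By \eqref{limitsiu} and the Cauchy--Schwarz inequality, $\int dw\wedge\overline\Theta\wedge\eta\to0$. Since $\overline\Theta=\db\bar a_\epsilon$, this means that $\db\Psi=0$.
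\end{proof}

The hypothesis $\mathcal E(a)>0$ will come from the topology of $M$. Note that $\mathcal E(a)$ depends only on $a\wedge T$.

\begin{lema}\label{energy}
Let $\alpha$ be a closed complex $1$-form on $\wt N$ such that $\alpha\wedge q^*T$ has character $\sigma$. Suppose that there is a complex vector field $V$ with character $\sigma^{-1}$, which is tangent to the fibres of $q$, preserves the volume form $d\tau\,dv$, and satisfies $\alpha(V)=1$. Then $\mathcal E((f^*\alpha)^{0,1})>0$ or $\mathcal E((f^*\bar\alpha)^{0,1})>0$.
\end{lema}

\begin{proof}
The contraction of $V$ with the volume form is a closed form $\Xi\wedge q^*T$, where $\Xi$ has character $\sigma^{-1}$. Let $\alpha'=f^*\alpha+du$, where $u$ has character $\sigma$. Then $\int_M\alpha'\wedge f^*\Xi\wedge T=\pm\operatorname{vol}(N)$. So the $L^2$ norm of $\alpha'$ along the fibres of $w$ is bounded below, independently of $u$. The difference between the squared norms of its $(1,0)$ and $(0,1)$ parts is $\int h\,i\alpha'\wedge\bar\alpha'\wedge T\wedge\omega^{[k-1]}$. By Stokes' formula, this does not depend on $u$. Hence one of the two parts carries at least half of the squared norm, for every $u$.
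\end{proof}

\begin{prop}\label{group}
We have $k=1$. After passing to a finite cover, $\Gamma=Q\ltimes\Lambda$, where $\Lambda\otimes\Q$ is a number field $K$ with $r$ real embeddings and one pair of complex ones, and $Q$ is a group of units as in the definition of an OT manifold. The subspace $W\cong\C$ corresponds to the complex place.
\end{prop}

\begin{proof}
We show first that $Q$ has rank $r$. Otherwise, take a non-zero $\tau_0\in Q_\R$ annihilated by all the $\lambda_j$, and a real constant $1$-form $\alpha$ on $Q_\R$ with $\alpha(\tau_0)=1$. By a partition of unity on $Q_\R/Q$, there is an invariant vector field $V=(\tau_0,v_0(\tau))$ tangent to the fibres of $q$. Lemma \ref{energy} applies with $\sigma=1$. But then $c_j=-1/k$ by \eqref{lee}, contrary to Proposition \ref{siu}. So $Q$ has rank $r$, and $\dim W=2k$.

By \eqref{lee}, $d\re w_1\wedge\dots\wedge d\re w_r\wedge\Omega^k$ is a closed form on $M$. Its product with $d\log y_1\wedge\dots\wedge d\log y_r$ has non-zero integral. Hence $H^*(Q,\R)\to H^*(\Gamma,\R)$ is injective. By \eqref{ext} and the five-term exact sequence, the trivial character does not occur in $\Lambda_\R$. So $H^2(Q,\Lambda\otimes\Q)=0$. After shrinking $Q$, we may assume that $\Gamma=Q\ltimes\Lambda$, and that the real characters occurring in $\Lambda_\R$ are positive. Translating $w$, we may take $c_\gamma=0$ for $\gamma\in Q$, and $\re q=x(v)$.

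Choose a $Q$-equivariant map $v':Q_\R\to\Lambda_\R$ with $x(v')=\im q$, and put $z=(v+iv'(\tau))\circ f$. Then $x(z)=w$, so $\db z$ takes values in $W_\C$. Let $\sigma$ be a character occurring in $W_\C$. Take an eigenvector $\ell\in W_\C^*$ with this character, and extend it linearly to $\Lambda_\C$. The form $a=\ell(\db z)$ is $\db$-closed and has character $\sigma$. Moreover, $a\wedge T=(f^*\alpha)^{0,1}\wedge T$ for $\alpha=\ell(dv)$. By a partition of unity, there is a field $V=V(\tau)\in W_\C$ with character $\sigma^{-1}$ and $\ell(V)=1$. We apply Lemma \ref{energy} and Proposition \ref{siu}, to $\ell$ or to $\bar\ell$, and we find that $\chi-2\log|\sigma|$ is a non-negative combination of the $\lambda_j$.

Since $Q$ preserves the lattice $\Lambda$, the sum of the $2k$ homomorphisms $\log|\sigma|$ is $-\sum\lambda_j=k\chi$. So these non-negative combinations add up to zero, and we conclude that
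\[ \log|\sigma|=\frac\chi2=-\frac1{2k}(\lambda_1+\dots+\lambda_r)\qquad\text{for every $\sigma$ occurring in }W_\C. \]

Consider a non-zero invariant rational subspace of $\Lambda_\R$. Suppose that it carries the characters $e^{\lambda_j}$, for $j$ in a set $S$, together with $l$ of the characters $\sigma$. Then $\sum_{j\in S}\lambda_j=\frac l{2k}\sum_j\lambda_j$, so $S=\{1,\dots,r\}$ and $l=2k$. Thus $\Lambda\otimes\Q$ is irreducible. It is therefore one-dimensional over a number field $K$ generated by the group of units $Q$, and the characters are the restrictions of the different embeddings of $K$. At most one of the $\sigma$ is real, namely $e^{\chi/2}$, and since $\dim W$ is even none is. So $X(K,Q)$ is an OT manifold of type $(r,k)$, and $k=1$ by Theorem \ref{t1}.
\end{proof}

\subsection{The complex structure}
The next lemma is known for OT manifolds themselves \cite{OV}. As in that case, it comes from the density of the leaves in the real tori.

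\begin{lema}\label{subvar}
Every proper analytic subset of $M$ is finite.
\end{lema}

\begin{proof}
We identify $\wt N$ with $\HH^r\times W$ and write $f=(w,z)$, with $z:\wt M\to W=\C$. The only occurrence of the character $e^\chi$ in $\bigwedge^{\leq2}\Lambda_\R^*$ is the area form of $W$. By the Hochschild--Serre spectral sequence, $\Omega=c\,i\,dz\wedge d\bar z+d\eta$, where $c\in\R$ and $\eta$ has weight $\chi$. In particular, $\Omega^2$ has a primitive of weight $2\chi$.

Let $Z\subset M$ be irreducible of dimension $d>0$, let $\wt Z$ be its preimage in $\wt M$, and let $j$ be the generic rank of $w$ on $\wt Z$. With $\kappa=\sum\beta_i$, we have
\[ \int_Z\Phi^{j-d}\kappa^j\wedge\Omega^{d-j}>0, \]
and $\Phi^{j-d}\kappa^j$ is closed on $\wt Z$. Since $\kappa$ and $\Omega^2$ have primitives of the corresponding weights, it follows that $d=j+1$ and
\begin{equation}\label{degree}
\int_Z\Phi^{-1}\kappa^j\wedge i\,dz\wedge d\bar z\neq0.
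\end{equation}

Suppose that $j<r$. Then $w(\wt Z)$ lies in a countable union of complex submanifolds of positive codimension, so it contains no translate of $\R^r$. The set $f(\wt Z)$ is closed and $\Lambda$-invariant, and $x(\Lambda)$ is dense in $\R^r$ by irreducibility. Hence $f(\wt Z)$ contains no plane $\{w_0\}\times\C$. So the proper map $z$ has degree zero on every one-dimensional fibre of $w|_{\wt Z}$. Using a partition of unity on $N$ and the coarea formula for $w$, we see that the integral \eqref{degree} vanishes. This contradiction shows that $j=r$ and $d=n$.
\end{proof}

\begin{prop}\label{affine}
There is a biholomorphism $\wt M\cong\HH^r\times\C$, with first component $w$, under which $\Lambda$ acts by a lattice of translations of $\R^r\times\C$. Every automorphism of $\wt M$ which normalizes $\Lambda$ is affine.
\end{prop}

\begin{proof}
By the proof of Proposition \ref{group}, the second part of Proposition \ref{siu} applies. It gives a holomorphic $n$-form $\Psi$ on $\widehat M$, which has no zeros by Lemma \ref{subvar}. Define a holomorphic vector field $V$ on $\widehat M$ by $\iota_V\Psi=dw$. It is a section of $TM$ twisted by a flat line bundle. Its zeros are isolated by Lemma \ref{subvar}, and their number is the Euler characteristic of $M$, which is $0$. So $w$ is a submersion. The field $V$ is complete, because it is tangent to the compact fibres of $y:\widehat M\to\R^r$.

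Take a $\Gamma$-invariant complement to the fibres of $w$. Since $M$ is compact and $\Gamma$ acts isometrically on $\HH^r$, paths in $\HH^r$ have complete horizontal lifts. Hence $w:\wt M\to\HH^r$ is a fibre bundle, and its fibres are contractible. The flow of $V$ makes it a holomorphic principal $\C$-bundle, and this flow commutes with $\Lambda$.

The rest is a small divisor argument, of the kind used in \cite{In,OT}. Choose $\Lambda_0\subset\Lambda$ which $x$ maps isomorphically onto a lattice of $\R^r$. The quotient $\HH^r/\Lambda_0$ is a Stein Reinhardt domain, so the bundle has a $\Lambda_0$-invariant trivialization. In it, $\gamma\in\Lambda$ acts by $(w,\zeta)\mapsto(w+x(\gamma),\zeta+g_\gamma(w))$, where
\[ g_\gamma(w)=\sum_{\nu\in x(\Lambda_0)^*}g_{\gamma,\nu}\,e^{2\pi i\langle\nu,w\rangle}. \]
Put $\delta_{\gamma,\nu}=e^{2\pi i\langle\nu,x(\gamma)\rangle}-1$. Since $\Lambda$ is abelian, $g_{\gamma,\nu}\delta_{\gamma',\nu}=g_{\gamma',\nu}\delta_{\gamma,\nu}$.

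The group $x(\Lambda)$ is dense, and its elements have algebraic coordinates in a basis of $x(\Lambda_0)$. By Liouville's inequality, for each $\nu\neq0$ there is an element $\gamma$ of a fixed basis of $\Lambda$ with $|\delta_{\gamma,\nu}|\geq C^{-1}|\nu|^{-C}$. With this choice of $\gamma$ for each $\nu$, the series $\sum_{\nu\neq0}(g_{\gamma,\nu}/\delta_{\gamma,\nu})e^{2\pi i\langle\nu,w\rangle}$ converges on $\HH^r$. Subtracting it from $\zeta$ makes all the $g_\gamma$ constant. So $\Lambda$ acts by a discrete group of translations of $\R^r\times\C$, of rank $r+2$.

Finally, the Jacobian matrix of an automorphism which normalizes $\Lambda$ is holomorphic and $\Lambda$-periodic. It is bounded on each line $\{w\}\times\C$, so it depends only on $w$. By the density of $x(\Lambda)$, it is constant.
\end{proof}

We can now state the main result.

\begin{teo}\label{main}
Let $M$ be a $2$-step solvmanifold of real dimension $2n$ or, more generally, a compact aspherical manifold with virtually metabelian fundamental group. Let $(J,\omega)$ be any strict LCK structure on $M$. Then exactly one of the following holds:
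\begin{enumerate}
\item the LCK structure is exact, $(M,J)$ admits a Vaisman metric, and a finite cover of $M$ is diffeomorphic to a Kodaira--Thurston manifold;
\item the LCK structure is not exact, and a finite cover of $(M,J)$ is biholomorphic to an Oeljeklaus--Toma manifold of type $(n-1,1)$.
\end{enumerate}
\end{teo}

\begin{proof}
By Theorem \ref{exact}, either (1) holds, or the structure is not exact and $\Gamma$ is not virtually nilpotent. In the second case, Propositions \ref{group} and \ref{affine} show that a finite cover of $M$ is $(\HH^r\times\C)/(Q\ltimes\Lambda)$, with $r=n-1$ and an affine action. The linear part of $\gamma\in Q$ acts on $\R^r\times\C=\Lambda_\R$ as the multiplication by a unit of $K$. Since the trivial character does not occur, $Q$ has a fixed point in $\R^r\times\C$, which we take as the origin.

We have $\C^n=(W'\otimes\C)\oplus W$, where $W'\subset\Lambda_\R$ is the sum of the real eigenlines. The complex structure of $W$ commutes with $Q$, so it is given by one of the two complex embeddings of $K$. Choose the identification $\Lambda\otimes\Q=K$ in such a way that $\cO_K\subset\Lambda$ and $x_j(1)>0$ for all $j$. In the coordinates given by the embeddings of $K$, the domain is still $\HH^r\times\C$, and the finite index subgroup $Q\ltimes\cO_K$ acts in the standard way. Hence $X(K,Q)$ covers $M$.
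\end{proof}

\section{Applications}\label{appl}

We begin with the strong rigidity of OT manifolds. In the definition of $X(K,U)$ one may conjugate the chosen complex embeddings, and one may replace some of the upper half-planes by lower ones. We call the finitely many complex manifolds obtained in this way the \emph{conjugates} of $X(K,U)$.

\begin{cor}\label{rigid}
Let $M$ be a compact LCK manifold which is homotopy equivalent to an OT manifold $X(K,U)$ of type $(s,t)$. Then $t=1$, and $M$ is biholomorphic to a conjugate of $X(K,U)$. In particular, if $t\geq2$, no complex structure on the smooth manifold $X(K,U)$ admits an LCK metric.
\end{cor}

\begin{proof}
The group $U\ltimes\cO_K$ is not virtually nilpotent, so the LCK structure is strict by \cite{BC}, and we are in case (2) of Theorem \ref{main}. All its subgroups of finite index have first Betti number $s$. Hence $s=n-1$, and in \eqref{ext} we may take for $\Lambda$ the commutator subgroup of $U\ltimes\cO_K$, which has finite index in $\cO_K$. By Proposition \ref{affine}, the whole group $U\ltimes\cO_K$ acts affinely. The linear parts are determined by the action on $\Lambda$, so $\cO_K$ acts by translations. We conclude as in the proof of Theorem \ref{main}, now keeping the given identification $\Lambda\otimes\Q=K$. The signs of the $x_j(1)$ determine the half-planes.
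\end{proof}

The next result was proved in \cite{AO2} for invariant structures.

\begin{cor}
A torus bundle over the circle, of real dimension $2n\geq6$, admits no strict LCK structure. The same holds for any solvmanifold of this dimension of an almost abelian group $\R\ltimes\R^{2n-1}$.
\end{cor}

\begin{proof}
The fundamental group is virtually metabelian, and it contains an abelian subgroup of rank $2n-1$. On the other hand, the abelian subgroups of a lattice in $\R\times H_{2n-1}$, or of the group of an OT manifold of type $(n-1,1)$, have rank at most $n+1$. So Theorem \ref{main} forces $n\leq 2$.
\end{proof}

Finally, recall that a Lie algebra is of type I if all the operators $\operatorname{ad}_x$ have imaginary spectrum. It was shown in \cite{AO1} that every unimodular solvable Vaisman Lie algebra is of type I. We obtain a converse which needs no invariance.

\begin{cor}
Let $\Gamma\backslash G$ be a solvmanifold whose Lie algebra is of type I. Every complex structure on $\Gamma\backslash G$ which admits a strict LCK metric admits a Vaisman metric. If such a complex structure exists and $G$ is nilpotent, then $G\cong\R\times H_{2n-1}$.
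\end{cor}

\begin{proof}
A solvable group of type I has polynomial growth, so $\Gamma$ is virtually nilpotent and Theorem \ref{exact} applies. The last statement follows from Malcev's rigidity theorem \cite[Theorem 2.11]{R}.
\end{proof}

\end{document}
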